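# The initial majority wins the spatial majority rule model with scale-free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the spatial majority rule model of Lanchier and Neufer, the vertices of a cubic block of $\mathbb Z^d$ meet and adopt the most common opinion in the block. We let the size of the group be random, as it is in Galam's nonspatial model. Suppose that large blocks of odd side $n$ meet at a rate of order $n^{-d-1-\alpha}$, with $0<\alpha<1$ and an arbitrarily small prefactor. Our main result is that, in every dimension and from every product measure with density $p>1/2$, each vertex eventually adopts opinion 1 for good. The time at which this happens has a polynomially bounded tail. For these rates we also decide both halves of the Lanchier–Neufer conjecture: the system clusters from every configuration in every dimension, but the opinion favored by ties need not win. For the original model with a single odd block size, we show that finite clusters die out in all dimensions. The conjecture for a single block size is not settled here.

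## 1. Introduction

A basic question about a model of opinion dynamics is whether local discussions make a population adopt the opinion that was initially in the majority. For well-mixed populations this usually reduces to the study of a one-dimensional map. On a lattice, the dynamics create large domains of both opinions, and it is hard to show that a small initial advantage is still felt when these domains compete. This article answers the question for a spatial version of Galam's majority rule.

**The voter model and density classification** – Let the vertices of $\mathbb Z^d$ initially hold opinion 1 independently with probability $p$, and opinion 0 otherwise. A process *classifies the density* if it converges to consensus on 1 for every $p>1/2$ and on 0 for every $p<1/2$. The voter model does not, since it preserves the density.

Zero-temperature Glauber dynamics, in which a vertex follows the majority of its neighbors, is conjectured to classify the density when $d\ge2$. Fontes, Schonmann and Sidoravicius [6] proved fixation for $p$ close to one, and Morris [15] showed that the threshold tends to $1/2$ as $d\to\infty$. The conjecture remains open; see [8] for a recent account. Bušić, Fatès, Mairesse and Marcovici [3] obtained processes that classify the density when $d\ge2$. These are based on Toom's rule, which has a preferred direction, and their analysis uses the fact that distinct planar clusters never merge.

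**The majority rule model** – In Galam's model of public debates [7], a group of random size is drawn from the population and all its members adopt the majority opinion of the group. Ties go to opinion 1. Simulations of Krapivsky and Redner [11] indicate that the initial majority also prevails on lattices of dimension at least two.

Lanchier and Neufer [12] began the rigorous study of the spatial model, with the blocks of one fixed side $n$ as groups. They conjectured that, in every dimension:

- when $n$ is odd, the process *clusters* from any configuration, meaning that $P(\eta_t(x)\ne\eta_t(y))\to0$ for all $x,y$;
- when $n$ is even, opinion 1 *wins*, meaning that $P(\eta_t(x)=0)\to0$ for all $x$, provided it initially has the majority in infinitely many blocks.

They proved this for $d=1$ and for $d=n=2$. For $d=2$ and $n=3$, they computed the rate at which a sufficiently regular cluster loses vertices.

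**Groups of random size** – We keep the geometry of [12] and restore the random group size of [7]. A *block* of side $n\ge2$ is a set $h=x+\{0,\dots,n-1\}^d$, and $x$ is its *lowest vertex*. Each block of side $n$ meets at rate $w(h)=w(n)$, where $w$ is not identically zero. We identify a configuration with its set of vertices of opinion 1. The generator is
$$Lf(\eta)=\sum_h w(h)\,[f(\eta^h)-f(\eta)],\qquad \eta^h=\begin{cases}\eta\cup h&\text{if }\operatorname{card}(\eta\cap h)\ge\frac12\operatorname{card}h,\\ \eta\setminus h&\text{otherwise.}\end{cases}$$
We assume throughout that, for some $0<\alpha<1$ and $b<\infty$,
$$w(n)\le b\,n^{-d-1-\alpha}\quad\text{for all }n.\tag{1}$$
Each vertex then takes part in meetings at a finite rate, and the model of [12] is included. We call the rates *scale-free* if, for the same $\alpha$ and some $a>0$,
$$w(n)\ge a\,n^{-d-1-\alpha}\quad\text{for all sufficiently large odd }n.\tag{2}$$
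The number of participants in a meeting then has a power-law tail with finite mean. Since $a$ may be arbitrarily small, every model of [12] becomes scale-free after adding meetings whose total rate per vertex is as small as we like.

The effect of the group size distribution has been studied in well-mixed populations [17]. Power-law rates also appear in the spatial $\Lambda$-Fleming–Viot process [2], where a region copies a randomly chosen individual.

## 2. The majority rule with groups of random size

The first theorem does not use (2), so it applies to the original model.

**Theorem 1** – *Assume that $w(n)=0$ for all even $n$.*

1. *From the product measure with density $p\ge1/2$, we have $P(\eta_t(0)=1)\ge p$ for all $t$.*
2. *If $\eta_0$ is contained in a cube $Q$, then $E\operatorname{card}\eta_t\le\operatorname{card}Q$ for all $t$, and almost surely $\eta_t$ is eventually empty.*
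3. *If $d=1$ and only blocks of one odd side $n$ meet, then from the product measure with density $p$ we have $P(\eta_t(0)=0)\ge(1-p)^{2n}/2$ for all $t$.*

The second statement proves the extinction of finite clusters suggested by the computation in [12], for all odd sides, dimensions and shapes. The third shows that taking local majorities does not always elect the initial majority.

For scale-free rates, the first half of the conjecture of [12] is true and the second half is false, whichever even sides are allowed.

**Theorem 2** – *Assume that the rates are scale-free, and let $d\ge1$.*

1. *For all $x,y$, we have $P(\eta_t(x)\ne\eta_t(y))\to0$, uniformly in the initial configuration.*
2. *There is an initial configuration containing arbitrarily large blocks of opinion 1 for which $\liminf_{t\to\infty}P(\eta_t(0)=1)=0$.*

Clustering does not say which opinion prevails. That is the subject of our main result.

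**Theorem 3** – *Assume that the rates are scale-free, let $d\ge1$, and start from the product measure with density $p>1/2$. There are $C<\infty$ and $\gamma>0$ such that*
$$P(\eta_u(0)=0\text{ for some }u\ge t)\le Ct^{-\gamma}\quad\text{for all }t\ge1.$$
*In particular, almost surely every vertex fixates at opinion 1.*

When only odd sides occur, this determines the fate of every product measure. All vertices fixate at 1 if $p>1/2$, and at 0 if $p<1/2$. At $p=1/2$ no vertex fixates. Indeed, symmetry and ergodicity would otherwise give vertices fixating at both opinions, contrary to Theorem 2. The process therefore classifies the density in every dimension, with a rule that has all the symmetries of the lattice.

The law of large numbers does not give Theorem 3 directly. At time $t$, opinions depend on each other over distances of order $t^{1/\alpha}$. This is also the order of the largest block that has covered a typical vertex. Blocks large enough to sample many independent domains thus cover a small fraction of space at each scale, and their effect could be lost at the next scale.

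We call a block *fresh* if it is much larger than the range of dependence around it. We replace the outcomes of fresh meetings by independent Bernoulli($p$) coins, in chronological order. Each replacement helps opinion 0, because the true outcome is more reliable than a coin. A variance inequality shows that the replacements made between times $s$ and $2s$ multiply the probability of opinion 0 at a given later time by at least $1+c$. Since there are of order $\log t$ such periods before time $t$, the original probability is polynomially small.

The restriction $\alpha<1$ is essential to this argument. It ensures that meetings which cover the whole range of dependence occur at every scale. We do not know how to treat $\alpha\ge1$, or bounded blocks in dimension $d\ge2$.

Several ingredients come from earlier work. Lemma 5 is the inequality of Moore and Shannon [14]. Majority dynamics has been studied through monotone self-dual functions and medians in [1, 4, 16]. The renormalization in Lemma 4 follows Gouéré [9], and the threshold for superlinear growth in a related model is studied in [10]. The replacement scheme is a form of Lindeberg's method. Lemma 9 is in the spirit of the multiscale variance inequalities of Duerinckx and Gloria [5], but it has to involve fresh blocks only.

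## 3. Proof of Theorem 1 (odd sides)

We begin with the graphical representation, which is used in all the proofs. Distances are in the supremum norm, and $B_r=[-r,r]^d\cap\mathbb Z^d$. The letters $c,C$ denote positive constants whose values may change.

Let $\Pi$ be a Poisson process of *meetings* $(h,u)$, where $h$ is a block and $u>0$, with intensity $w(h)\,du$. For $R\ge r\ge1$, condition (1) gives
$$\sum_{h\text{ of side}\,\ge r,\ h\cap B_R\ne\varnothing}w(h)\ \le\ \sum_{n\ge r}(n+2R)^dw(n)\ \le\ Cb\,(R/r)^d\,r^{-\alpha}.\tag{3}$$
A *chain* is a sequence of meetings with increasing times in which consecutive blocks intersect. Its position and diameter are those of the union of its blocks.

**Lemma 4** – *There is $C=C(d,\alpha)$ such that, for all $R\ge r\ge1$ and $t>0$,*
$$P(\text{some chain during }[0,t]\text{ intersects }B_R\text{ and has diameter}\ge r)\le Cb\,t\,(R/r)^d\,r^{-\alpha}.$$

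PROOF. By a change of time we may take $b=1$. Write $\pi(r,t)$ for the probability when $R=r$. Since $\alpha<1$, we can choose an integer $m$ such that $K=30m$ satisfies $K^\alpha\le(m-1)/2$. We claim that, for some $C_1=C_1(d,\alpha)\ge1$, all integers $r\ge1$ and all $\epsilon>0$,
$$\pi(1,\epsilon)\le C_1\epsilon,\qquad \pi(Kr,\epsilon(Kr)^\alpha)\le C_1\big(\epsilon+\pi(r,\epsilon r^\alpha)^2\big).\tag{4}$$

The first bound follows from (3). For the second, (3) shows that, outside an event of probability at most $C_1\epsilon$, every meeting during $[0,\epsilon(Kr)^\alpha]$ whose block intersects $B_{2Kr}$ has side at most $r$. Assume this, and take a chain of diameter at least $Kr$ containing a vertex $x\in B_{Kr}$. Follow it, forward or backward in time, from $x$ to a vertex at distance at least $Kr/2=15mr$ from $x$.

For $j=1,\dots,m$, consider the first block along the way that contains a vertex $y_j$ at distance at least $10jr$ from $x$. This distance is less than $(10j+1)r$. From that block, continue until a vertex at distance at least $r$ from $y_j$ is reached. This gives a subchain of diameter at least $r$ contained in $y_j+B_{2r}$.

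The $m$ subchains occupy disjoint time intervals. Hence two of them each last at most
$$\epsilon(Kr)^\alpha/(m-1)\le\epsilon r^\alpha/2.$$
Each of these two takes place in an interval $[i\epsilon r^\alpha/2,(i+2)\epsilon r^\alpha/2]$ with $i$ an integer in $[0,2K^\alpha]$.

Choose $x_j\in r\mathbb Z^d$ within distance $r$ of $y_j$. The $j$th subchain intersects $x_j+B_r$ and is contained in $x_j+B_{3r}$, and these larger cubes are disjoint. Meetings contained in disjoint cubes are independent. The number of choices for the two cubes and the two intervals depends only on $d$ and $K$, so a union bound proves (4).

If $\epsilon\le1/(4C_1^2)$, induction gives $\pi(K^k,\epsilon K^{k\alpha})\le2C_1\epsilon$ for all $k\ge0$. Therefore $\pi(K^k,t)\le4C_1^2\,tK^{-k\alpha}$ for all $t$. In general, choose $k$ with $K^k\le r<K^{k+1}$ and cover $B_R$ by $C(R/r)^d$ translates of $B_{K^k}$. $\square$

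An *ancestor* of $(y,t)$ is a meeting that begins a chain during $[0,t]$ whose last block contains $y$. By Lemma 4, almost surely every $(y,t)$ has finitely many ancestors. Performing them in chronological order defines $\eta_t(y)$. This constructs the processes $\eta^A_t$ from all initial sets $A$ at once, and $\eta_t^A$ is increasing in $A$.

The outcome of a meeting was held just before by one of its participants. An opinion can therefore be *traced back*: stay at a vertex until the most recent meeting that contains it, move to a participant who previously held the outcome, and continue.

A Boolean function is *self-dual* if complementing all its inputs complements its output. Compositions of increasing self-dual functions are increasing and self-dual. We use the Efron–Stein inequality: for a function $f$ of independent variables,
$$\operatorname{Var}f\le\tfrac12\sum_iE(f-f^{(i)})^2,$$
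where $f^{(i)}$ is obtained by resampling the $i$th variable.

**Lemma 5** – *Let $f$ be an increasing self-dual function of finitely many independent Bernoulli($p$) variables, with $p\ge1/2$. Then $P(f=0)\le1-p$.*

PROOF. Let $\varphi(p)=P(f=1)$. Its derivative is the expected number of variables whose value decides $f$. The Efron–Stein inequality thus reads $\varphi(1-\varphi)\le p(1-p)\varphi'$. It follows that
$$\log\frac{\varphi}{1-\varphi}-\log\frac p{1-p}$$
is nondecreasing on $(0,1)$. It vanishes at $1/2$ by self-duality. $\square$

Assume now that only odd sides occur. Given $\Pi$, the opinion $\eta_t(0)$ is an increasing self-dual function of finitely many initial opinions. Lemma 5 gives the first statement of Theorem 1.

For the second statement, note that two disjoint sets cannot both have the majority in a block. Disjoint initial sets therefore remain disjoint. If $Q$ has side $L$, then
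$$\sum_{z\in\mathbb Z^d}P(x\in\eta_t^{Q+Lz})\le1\quad\text{for every }x.\tag{5}$$
By translation invariance, the left side summed over $x\in Q$ equals $E\operatorname{card}\eta_t^Q$. This gives the bound on the mean. By Fatou's lemma, $\liminf_k\operatorname{card}\eta_k^Q<\infty$ almost surely, where $k$ runs over the integers.

Fix $n$ with $w(n)>0$, and consider a configuration $A$ with at most $m$ vertices. Suppose that, during one unit of time, the blocks of side $n$ with lowest vertex in $A$ meet once each, in decreasing lexicographic order, and no other meeting involves $A$. Each of these blocks contains a single 1 when it meets, so the configuration dies out. This event has probability at least $c(m)>0$. Lévy's zero-one law now gives almost sure extinction.

For the third statement, let $Q$ be an interval of length $2n$. As long as $\eta_t^Q$ is an interval of length at least $n$, a block that overlaps one end in $k<n$ vertices removes $k$ vertices if $k<n/2$, and adds $n-k$ vertices otherwise. The length is therefore a symmetric random walk with bounded steps until it falls below $n$. Optional stopping gives $2n\le E\operatorname{card}\eta_t^Q+n$.

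It follows that the sum in (5) is at least $1/2$ for some $x$. The events in that sum are disjoint and depend only on $\Pi$. On the event $x\in\eta_t^{Q+2nz}$, self-duality and monotonicity show that $x$ has opinion 0 at time $t$ whenever all of $Q+2nz$ starts with opinion 0. The latter has probability $(1-p)^{2n}$. Translation invariance completes the proof of Theorem 1.

## 4. Proof of Theorem 2 (clustering)

From now on the rates are scale-free. By (2),
$$\sum_{h\supset B_r}w(h)\ge c\,r^{-\alpha}\quad\text{for all }r\ge1.\tag{6}$$
Starting from a finite nonempty set $A_0$, let $A_t$ grow by absorbing the block of every meeting that intersects it. By Lemma 4, $A_t$ stays finite.

**Lemma 6** – *Almost surely there is a meeting $(h,\tau)$ with $A_{\tau-}\subset h$ and $\operatorname{card}A_{\tau-}<\frac12\operatorname{card}h$.*

PROOF. Suppose that the current set lies in $B_r$, with $r\ge1$ an integer, and observe the next $\epsilon r^\alpha$ units of time. Call a meeting large if its block contains $B_{6r}$.

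For a small constant $\epsilon$, Lemma 4 shows that, with probability at least $1/2$, the meetings that are not large form no chain of diameter at least $r$ intersecting $B_r$. Independently, by (6), a large meeting occurs with probability at least $c$. If both events occur, the set still lies in $B_{2r}$ just before the first large meeting, which then has the required properties.

Otherwise, repeat the trial with a new value of $r$. Each trial takes a finite time and succeeds with conditional probability at least $c/2$. $\square$

To prove clustering, apply the lemma to $A_0=\{x,y\}$, with time running backward from $t$. When the opinions of $x$ and $y$ are traced back, they stay inside the growing set. If $\tau<t$, both are the outcome of the same meeting. Thus $P(\eta_t(x)\ne\eta_t(y))\le P(\tau\ge t)$, which tends to zero and does not depend on $\eta_0$.

Applied forward in time, the lemma shows that every finite configuration dies out, because $\eta_t^{A_0}\subset A_t$. We now choose finite sets $S_k$, times $t_k$ and radii $R_k$ inductively, starting from $S_0=\varnothing$ and $R_0=1$.

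- Let $S_k$ be the union of $S_{k-1}$ and a block of side $k+1$ disjoint from $B_{R_{k-1}}$.
- Choose $t_k\ge k$ such that $P(0\in\eta_{t_k}^{S_k})\le1/k$.
- Choose $R_k>R_{k-1}$ such that all ancestors of $(0,t_k)$ lie in $B_{R_k}$ with probability at least $1-1/k$.

Starting from $\bigcup_kS_k$, we have $P(\eta_{t_k}(0)=1)\le2/k$. This proves Theorem 2.

## 5. Proof of Theorem 3 ($p>1/2$)

We first change the rule so that a tie is decided by the lowest vertex of the block. This can only decrease the set of vertices with opinion 1, so it suffices to treat the modified process, which we still call $\eta_t$. The outcome $M_h(\eta)$ of a meeting is now increasing and self-dual. If it equals 0, at least half of $h$ has opinion 0.

We use two standard facts about a Poisson process $\Pi$ with intensity $\mu$ [13, Theorems 4.1 and 20.4]. The Mecke formula states that
$$E\sum_{z\in\Pi}g(z,\Pi\setminus\{z\})=\int E\,g(z,\Pi)\,\mu(dz)$$
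for nonnegative or integrable $g$. The Harris–FKG inequality states that an increasing event and a decreasing event are nonpositively correlated.

Fix $p\in(1/2,1)$. Choose $0<\delta\le1/20$ so small that the bound in (2) holds for all odd $n\ge1/\delta$, and
$$8d\delta\le p-\tfrac12,\qquad 8(5\delta)^d\le(1-p)(p-\tfrac12)^2.\tag{7}$$
Constants may depend on $d,w,p,\delta$, but not on time.

A block $h$ of side $n\ge1/\delta$ is *fresh at time $s$* if there is no chain during $(0,s)$ that has diameter at least $\delta n$ and all of whose blocks intersect $h$. This event is decreasing in $\Pi$. It depends only on the meetings before time $s$ whose blocks intersect $h$.

Attach to each meeting an independent Bernoulli($p$) *coin*. Let $\xi_s$ start from $\eta_0$ and use the same meetings, except that a block which is fresh when it meets adopts the value of the coin. Let $\xi^N_s$ be the variant in which this exception applies only to blocks intersecting $B_N$.

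The *inputs* of $(y,s)$ are the initial opinion at $y$, the initial opinions in the blocks of its ancestors, and the coins of its ancestors. Given $\Pi$, both $\xi_s(y)$ and $\xi_s^N(y)$ are increasing self-dual functions of these inputs. The *depth* of a vertex in $h$ is its distance to the complement of $h$.

**Lemma 7** – *Fix $s$ and a block $h$ of side $n$. Almost surely on the event that $h$ is fresh at time $s$:*

1. *If $y\notin h$, no ancestor of $(y,s)$ contains a vertex of depth at least $\delta n$ in $h$.*
2. *Given $\Pi$ and the restriction of $\xi_s$ to the complement of $h$, the probability that $M_h(\xi_s)=0$ is at most $(1-p)/2$. The same holds for $\xi_s^N$.*

PROOF. If the first statement fails, some chain leads from a vertex of depth at least $\delta n$ to the complement of $h$. Stop it at its first block not contained in $h$. All blocks of the stopped chain intersect $h$, and its diameter is at least $\delta n$. This contradicts freshness.

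Call $y\in h$ *deep* if its depth is at least $2\delta n$. All ancestors of a deep vertex $y$ lie at distance less than $\delta n$ from $y$. Otherwise, we could follow a chain backward from $y$ until it first reaches that distance, and again contradict freshness.

Deep vertices therefore share no input with vertices outside $h$. Moreover, two deep vertices at distance at least $2\delta n$ share no input with each other.

Condition on $\Pi$, and let $Z$ be the number of deep vertices with opinion 0 at time $s$. Then $Z$ is independent of the configuration outside $h$. By Lemma 5 and the independence just noted,
$$EZ\le(1-p)n^d,\qquad \operatorname{Var}Z\le n^d(4\delta n+1)^d\le(5\delta)^dn^{2d}.$$
At most $4d\delta n^d$ vertices of $h$ are not deep. By (7), outcome 0 therefore requires $Z-EZ\ge(p-\frac12)n^d/2$. By Chebyshev's inequality, this has probability at most $4(5\delta)^d/(p-\frac12)^2\le(1-p)/2$. $\square$

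We now interpolate between $\eta$ and $\xi$. Fix $t\ge1$. For $0\le s\le t$, let $F_s(\zeta)$ be the indicator that the origin has opinion 0 at time $t$ when the majority rule is started from $\zeta$ at time $s$. The function $F_s$ is determined by the meetings during $(s,t]$. It is decreasing in $\zeta$ and depends on finitely many coordinates. Put
$$q(s)=E\,F_s(\xi_s),\qquad\text{so that}\qquad q(0)=P(\eta_t(0)=0).$$
A block $h$ is *pivotal at time $s$* if $F_s(\xi_s\setminus h)\ne F_s(\xi_s\cup h)$. This depends only on $F_s$ and the restriction of $\xi_s$ to the complement of $h$. Define
$$D(s)=\sum_hw(h)\,P(h\text{ is fresh and pivotal at time }s).$$

**Lemma 8** – *For $0\le s_1<s_2\le t$,*
$$q(s_2)-q(s_1)\ge\frac{1-p}2\int_{s_1}^{s_2}D(s)\,ds.$$

PROOF. We first work with $\xi^N$, and define pivotality using $\xi^N$. The function $s\mapsto F_s(\xi^N_s)$ changes only at meetings $(h,s)$ for which $h$ is fresh and intersects $B_N$. At such a meeting its jump is
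$$\big(F_s(\xi^N_{s-}\setminus h)-F_s(\xi^N_{s-}\cup h)\big)\big(\mathbf 1\{\text{coin}=0\}-\mathbf 1\{M_h(\xi^N_{s-})=0\}\big).$$
The first factor is the indicator that $h$ is pivotal. The function $F_s$, the configuration $\xi^N_{s-}$ and the freshness of $h$ do not depend on the presence of the meeting $(h,s)$ itself.

Blocks intersecting $B_N$ have finite total rate. The Mecke formula therefore shows that $E\,F_{s_2}(\xi^N_{s_2})-E\,F_{s_1}(\xi^N_{s_1})$ equals
$$\int_{s_1}^{s_2}\sum_{h\cap B_N\ne\varnothing}w(h)\,E\Big[\mathbf 1\{h\text{ fresh and pivotal at }s\}\big(1-p-\mathbf 1\{M_h(\xi^N_s)=0\}\big)\Big]\,ds.$$
Condition on $\Pi$ and the configuration outside $h$. By Lemma 7, each expectation is at least $(1-p)/2$ times the probability that $h$ is fresh and pivotal.

On any finite set, $\xi^N_s=\xi_s$ for all large $N$, because there are finitely many ancestors. Letting $N\to\infty$, bounded convergence and Fatou's lemma give the result. $\square$

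The next lemma is the key estimate. It shows that fresh pivotal blocks occur at every time scale.

**Lemma 9** – *For $1\le s\le t$, we have $q(s)\le Cs\,D(s)$.*

PROOF. All chains in this proof take place during $(0,s)$. Freshness and pivotality refer to time $s$.

*Step 1: a partition adapted to $\Pi$.* Let $L_k=2^k\lceil s^{1/\alpha}/\delta\rceil$ for $k\ge0$. The cubes of level $k$ are the translates of $\{0,\dots,L_k-1\}^d$ by $L_k\mathbb Z^d$. Each is contained in one cube of level $k+1$, its parent. For such a cube $Q$, of side $L$, let $Q^{(j)}$ be the set of vertices within distance $jL$ of $Q$.

Call $Q$ *bad* if some chain of diameter at least $\delta L$ intersects $Q^{(4)}$. By Lemma 4, this has probability at most $CsL^{-\alpha}$. By the Borel–Cantelli lemma, each vertex lies in finitely many bad cubes.

Let $\mathcal P$ consist of the maximal bad cubes and the cubes of level 0 contained in no bad cube. This is a partition of $\mathbb Z^d$ determined by $\Pi$. The parent of a cube in $\mathcal P$ is not bad, so
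$$Q\in\mathcal P\quad\Longrightarrow\quad\text{every chain intersecting }Q^{(8)}\text{ has diameter less than }2\delta L.\tag{8}$$

Let $\mathcal H(Q)$ be the set of blocks $h$ with $Q^{(6)}\subset h\subset Q^{(8)}$. Their sides lie between $13L$ and $17L$. By (8), they are all fresh when $Q\in\mathcal P$. For each odd $n\in[14L,16L]$, at least $L^d$ of them have side $n$. Hence
$$W(Q):=\sum_{h\in\mathcal H(Q)}w(h)\ge cL^{-\alpha}.\tag{9}$$

*Step 2: the variance given $\Pi$.* Given $\Pi$, the variable $1-F_s(\xi_s)$ is an increasing self-dual function of finitely many initial opinions and coins. By Lemma 5, $m:=E[F_s(\xi_s)\mid\Pi]$ is at most $1/2$. Thus
$$m\le2m(1-m)=2\operatorname{Var}(F_s(\xi_s)\mid\Pi).$$

Assign each initial opinion to the cube of $\mathcal P$ containing its vertex. Assign each coin to the cube containing the lowest vertex of its block. By (8), resampling the variables assigned to $Q$ changes $\xi_s$ only inside $Q^{(1)}$. If it changes $F_s(\xi_s)$, then every $h\in\mathcal H(Q)$ is pivotal, by monotonicity.

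Apply the Efron–Stein inequality to these groups of variables, average over $h\in\mathcal H(Q)$ with weights $w(h)/W(Q)$, and take expectations. We obtain
$$q(s)\le\sum_Q\frac1{W(Q)}\sum_{h\in\mathcal H(Q)}w(h)\,P(Q\in\mathcal P,\ h\text{ pivotal}),\tag{10}$$
where the first sum is over the cubes of all levels.

*Step 3: the cost of a large cube.* We claim that, for $Q$ of side $L$ and $h\in\mathcal H(Q)$,
$$P(Q\in\mathcal P,\ h\text{ pivotal})\le CsL^{-\alpha}\,P(h\text{ fresh and pivotal}).\tag{11}$$
At level 0 this holds because $sL_0^{-\alpha}\ge(\delta/2)^\alpha$ and $h$ is fresh whenever $Q\in\mathcal P$.

Suppose that $Q$ has positive level. Let $\Pi'$ consist of the meetings during $(0,s)$ whose blocks are contained in $Q^{(5)}$. Let $A$ be the event that $\Pi'$ contains a chain of diameter at least $\delta L$. Lemma 4 gives $P(A)\le CsL^{-\alpha}$. If $Q\in\mathcal P$, then $Q$ is bad, and by (8) the responsible chain lies in $Q^{(5)}$. Thus $Q\in\mathcal P$ implies that $A$ occurs and $h$ is fresh.

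Let $G$ be the event that $h$ is pivotal in the system from which $\Pi'$ has been deleted. We show that
$$\{h\text{ fresh}\}\cap G=\{h\text{ fresh and pivotal}\},\tag{12}$$
where freshness on both sides refers to the full process $\Pi$.

Let $n\le17L$ be the side of $h$. Every vertex of $Q^{(5)}$ has depth greater than $L\ge\delta n$ in $h$. If $h$ is fresh, Lemma 7 shows that the ancestors of vertices outside $h$ are disjoint from $Q^{(5)}$. Deleting $\Pi'$ therefore leaves these ancestors unchanged. It also leaves their freshness unchanged, since no deleted block intersects them. Hence $\xi_s$ is unchanged outside $h$. The function $F_s$ is unchanged too, which proves (12).

Now condition on the initial opinions and on all meetings outside $\Pi'$, together with their coins. This determines $G$. As events in $\Pi'$, the event $A$ is increasing and the freshness of $h$ is decreasing. The Harris–FKG inequality gives
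$$P(A\cap\{h\text{ fresh}\}\cap G)\le P(A)\,P(\{h\text{ fresh}\}\cap G).$$
Together with (12), this proves (11).

*Step 4: summation.* Insert (9) and (11) into (10). The factors $L^{-\alpha}$ cancel, leaving
$$q(s)\le Cs\sum_Q\sum_{h\in\mathcal H(Q)}w(h)\,P(h\text{ fresh and pivotal}).$$
The side of $h$ determines the level of any $Q$ with $h\in\mathcal H(Q)$, and $h$ contains at most $17^d$ cubes of that level. The double sum is therefore at most $17^dD(s)$. $\square$

**Corollary 10** – *There is $\beta>0$ such that $P(\eta_t(0)=0)\le Ct^{-\beta}$ for all $t\ge1$.*

PROOF. By Lemma 8, $q$ is nondecreasing. For $1\le s\le t/2$, Lemmas 8 and 9 give
$$q(2s)-q(s)\ge c\int_s^{2s}\frac{q(u)}u\,du\ge c_0\,q(s),$$
where $c_0>0$ does not depend on $s$ or $t$. Since $q\le1$, we conclude that
$$q(0)\le q(1)\le(1+c_0)^{-\lfloor\log_2t\rfloor}.\qquad\square$$

It remains to pass from a fixed time to all large times. The idea is that opinion 0 can now spread only through small blocks, which are too slow to escape the large ones.

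**Lemma 11** – *There is $\gamma>0$ such that, for all $T\ge1$,*
$$P(\eta_u(0)=0\text{ for some }u\in[2T,4T])\le CT^{-\gamma}.$$

PROOF. Fix $\alpha'\in(\alpha,1)$. Choose $\kappa\in(0,1/\alpha)$ and then $\kappa'\in(0,\kappa)$ such that
$$\kappa(d+\alpha)<\beta,\qquad \alpha\kappa'<(\alpha'-\alpha)(\kappa-\kappa').$$
Put $r=T^{1/\alpha-\kappa}$ and $R=T^{1/\alpha-\kappa'}$. We bound the probabilities of three events.

1. *No block containing $B_R$ meets during $[T,2T]$.* By (6), this has probability at most $\exp(-cT^{\alpha\kappa'})$.

2. *Some meeting during $[T,4T]$ has side greater than $r$, intersects $B_R$, and has outcome 0.* For any block $h$ and time $u\ge T$, Markov's inequality and Corollary 10 give $P(M_h(\eta_u)=0)\le CT^{-\beta}$. By the Mecke formula and (3), the event has probability at most
$$CT(R/r)^dr^{-\alpha}T^{-\beta}\le CT^{\kappa(d+\alpha)-\beta}.$$

3. *Some chain during $[T,4T]$, made of blocks of side at most $r$, intersects $B_R$ and has diameter at least $R$.* The rates $w(n)\mathbf 1\{n\le r\}$ satisfy (1) with exponent $\alpha'$ and constant $br^{\alpha'-\alpha}$. By Lemma 4, the event has probability at most
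$$CTr^{\alpha'-\alpha}R^{-\alpha'}=CT^{\alpha\kappa'-(\alpha'-\alpha)(\kappa-\kappa')}.$$

The three bounds add up to at most $CT^{-\gamma}$ for some $\gamma>0$.

Suppose that none of the events occurs and that $\eta_u(0)=0$ for some $u\in[2T,4T]$. Trace this opinion back to time $T$. The meetings visited form a chain containing the origin, and all of them have outcome 0. While the current vertex lies in $B_R$, the next meeting visited has side at most $r$, because the second event fails. The chain visited so far then stays in $B_R$, because the third event fails.

By induction, the trace stays in $B_R$ and visits only blocks of side at most $r$. But the first event fails, so a block containing $B_R$ meets during $[T,2T]$. The trace must visit this meeting, whose side exceeds $r$. This is a contradiction. $\square$

For $t\ge2$, summing Lemma 11 over $T=2^{k-1}t$, $k\ge0$, proves Theorem 3. Smaller values of $t$ are absorbed in the constant.

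**Remark** – The form of the rule on small blocks plays no role. We may add finitely many further types of meetings, on blocks of side at most $n_0$, in which the new opinion of each vertex is an increasing self-dual function of the block. The proof of Theorem 3 then applies with these meetings included in the chains, with $\delta<1/n_0$, and with $T$ large enough that $r\ge n_0$.

Zero-temperature Glauber dynamics has this form: a vertex takes the majority of its $2d$ neighbors, with one uniformly chosen neighbor counted twice. Its fixation threshold therefore becomes exactly $1/2$, in every dimension, once scale-free meetings of odd side are added at any positive rate.
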